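# A short self-contained proof of the classification of lower-modular semigroup varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shaprynskiĭ and Vernikov classified the lower-modular elements of the lattice of semigroup varieties. We prove their theorem, in both directions, from the basic facts of equational logic. Necessity takes two steps. A test on words in three letters shows that the idempotents form a central ideal. A test against a finite symmetric group shows that both sides of every nontrivial identity are idempotent. No structure theory of semigroup varieties and no earlier result on special elements is used.

## 1. The theorem, earlier proofs, and what is new

A semigroup variety $\mathcal V$ is *lower-modular* if
$$\mathcal V\vee(\mathcal Y\wedge\mathcal Z)=\mathcal Y\wedge(\mathcal V\vee\mathcal Z)$$
for all semigroup varieties $\mathcal Y\supseteq\mathcal V$ and $\mathcal Z$. The expression $w\approx0$ abbreviates $wx\approx xw\approx w$, where the letter $x$ does not occur in $w$. A variety defined by such identities is *0-reduced*. We write $\mathcal T$, $\mathcal{SL}$ and $\mathcal{SEM}$ for the trivial variety, the variety of semilattices and the variety of all semigroups.

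**Theorem** (Shaprynskiĭ and Vernikov [7]). *A semigroup variety $\mathcal V$ is lower-modular if and only if either $\mathcal V=\mathcal{SEM}$, or $\mathcal V=\mathcal M\vee\mathcal N$ where $\mathcal M\in\{\mathcal T,\mathcal{SL}\}$ and $\mathcal N$ is 0-reduced.*

### Earlier proofs

The original proof [7] uses Volkov's description of the lattice of overcommutative varieties, Head's classification of varieties of commutative monoids, and Sapir's varieties built from verbal subsets of relatively free groups [4], among other results.

The simplest earlier proof that I know is due to Shaprynskiĭ [5]. It replaces those three tools by a lemma on four words, which also applies to modular elements and to other lattices of varieties. That lemma is applied three times: to prove periodicity, to decompose the variety, and to identify the monoid part of the decomposition. The proof still imports the following results.

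1. Volkov's decomposition theorem [11]: a periodic variety that omits four particular varieties is the join of a nil-variety and a variety generated by a monoid.
2. The description of the identities of those four varieties, which for two of them is due to Golubov and Sapir [2].
3. The whole nil case of the theorem: a nil-variety is lower-modular if and only if it is 0-reduced (Vernikov [8], Vernikov and Volkov [10]).
4. The fact that $\mathcal V$ is lower-modular if and only if $\mathcal V\vee\mathcal{SL}$ is. This rests on the neutrality of $\mathcal{SL}$ [12].

### What is new

The contribution is a proof that imports none of these results. The simplification is in the necessity part.

- One choice of test words, made from an arbitrary nontrivial identity, gives
$$x^{m+1}z\approx zx^mz\approx zx^{m+1}.$$
These identities show at once that the variety is periodic and that the idempotents form a central ideal. This replaces the three stages of [5], together with items 1 and 2.
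- A one-paragraph argument with a finite symmetric group then applies to $\mathcal V$ itself. There is no reduction to nil-varieties, so items 3 and 4 are not needed for necessity.

Sufficiency was known before [7]. Section 4 proves it directly, so that no part of the theorem rests on a citation.

Several ideas are borrowed. Lemma 2 is a special case of the four-word lemma [5, Lemma 3.1], whose configuration already appears in [7]. We verify it by counting letters, as Gusev [3] does for monoids. Testing against periodic groups is an established idea in this subject; see [8] and, for commutative varieties, [5, Lemma 2.7]. Multiplication by a central idempotent, used at the end of Section 3, also occurs in the proof of Volkov's decomposition theorem (see [11] and its adaptation in [6]).

## 2. Conventions

Let $F$ be the free semigroup on a countably infinite alphabet. For a word $w$, let $c(w)$ be its *content* (the set of its letters), and let $|w|_x$ be the number of occurrences of $x$ in $w$. A *substitution* is an endomorphism of $F$. A *theory* is a congruence on $F$ that is invariant under substitutions. A word is *$\beta$-isolated* if its $\beta$-class is a singleton.

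We use three textbook facts [1, Chapter II].

- Sending a variety to its set of identities is an anti-isomorphism from the lattice of varieties onto the lattice of theories.
- A pair lies in $\beta\vee\gamma$ exactly when its two words are joined by a finite chain of $\beta$-steps and $\gamma$-steps.
- A pair lies in the theory generated by a set $\Sigma$ of pairs exactly when its two words are joined by a finite chain of *deduction steps* $a\varphi(s)b\to a\varphi(t)b$. Here $(s,t)$ or $(t,s)$ lies in $\Sigma$, $\varphi$ is a substitution, and $a,b$ are possibly empty words.

Thus a variety is lower-modular exactly when its theory $\alpha$ satisfies
$$\alpha\cap(\beta\vee\gamma)=\beta\vee(\alpha\cap\gamma)\qquad\text{for all theories }\beta\subseteq\alpha\text{ and }\gamma. \tag{1}$$
The inclusion $\supseteq$ in (1) always holds.

The theory of $\mathcal{SL}$ is $\sigma=\{(u,v):c(u)=c(v)\}$. Every nontrivial semilattice contains the two-element one and so generates $\mathcal{SL}$.

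If $I$ is a nonempty ideal of $F$ closed under substitutions, then
$$\rho_I=\{(u,v):u=v\ \text{ or }\ u,v\in I\}$$
is a theory. It is generated by the identities $w\approx0$ with $w\in I$, since these belong to $\rho_I$ and imply $u\approx uv\approx v$ for $u,v\in I$. Conversely, a nonempty family of identities $w_j\approx 0$ generates $\rho_I$, where $I$ consists of all words $a\varphi(w_j)b$. So the $\rho_I$ are exactly the theories of the 0-reduced varieties.

## 3. Necessity

Throughout this section, $\mathcal V\ne\mathcal{SEM}$ is a lower-modular variety and $\alpha$ is its theory. We use (1) only through the following observation.

**Lemma 1.** *Let $\beta\subseteq\alpha$ and $\gamma$ be theories, and suppose that*
$$u\mathrel\alpha v\qquad\text{and}\qquad u\mathrel\gamma s\mathrel\beta t\mathrel\gamma v.$$
*If the $(\alpha\cap\gamma)$-class $K$ of $u$ consists of $\beta$-isolated words, then $v\in K$.*

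*Proof.* Neither a $\beta$-step nor an $(\alpha\cap\gamma)$-step leaves $K$, so $K$ is a class of $\beta\vee(\alpha\cap\gamma)$. By (1), this theory contains $(u,v)$. ∎

### The first test: words in three letters

Fix distinct letters $x,y,z$. Let $W_n$ be the set of words $w$ of length $n$ in these letters such that $|w|_x>|w|_y>|w|_z>0$.

**Lemma 2.** *If $u\approx v$ and $s\approx t$ are nontrivial identities of $\mathcal V$ with $u,v,s,t\in W_n$, then $u\mathrel\alpha s$.*

*Proof.* Suppose that $w$ and $a\varphi(w)b$ both lie in $W_n$. By length, $a$ and $b$ are empty and $\varphi$ sends $x,y,z$ to letters. By content, $\varphi$ permutes $x,y,z$. By the inequalities defining $W_n$, it fixes them. So for a theory generated by pairs of words from $W_n$, a deduction step that starts in $W_n$ just passes from one side of a generating pair to the other.

Assume that $(u,s)\notin\alpha$. Then $u,v,s,t$ are distinct. Let $\beta\subseteq\alpha$ be generated by $(s,t)$, and let $\gamma$ be generated by $(u,s)$ and $(t,v)$. By the previous paragraph, $u$ is $\beta$-isolated and its $\gamma$-class is $\{u,s\}$. Hence its $(\alpha\cap\gamma)$-class is $\{u\}$. Lemma 1 gives $v=u$, a contradiction. ∎

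Put $S=F/\alpha$, and let $E$ be the set of idempotents of $S$.

**Lemma 3.** *The variety $\mathcal V$ satisfies $x^N\approx x^{N+1}$ for some $N\ge1$. The set $E$ is an ideal of $S$, and its elements are central.*

*Proof.* Take a nontrivial identity $f\approx g$ of $\mathcal V$ that does not involve $z$. Then $fzg\approx gzf$ is a nontrivial identity of $\mathcal V$ whose sides have the same length $\ell$. Choose a position where the sides differ. Substitute $x$ for the letter of the left side in that position, and $y$ for every other letter of the alphabet. Then multiply both sides on the right by $y^3x^{\ell+4}$.

The result is a nontrivial identity $p\approx q$ of $\mathcal V$ in the letters $x,y$. Its sides have a common length $m$, and each side $w$ satisfies $|w|_x>|w|_y\ge3$. Therefore
$$pxz\approx qxz,\qquad zpz\approx zqz,\qquad zpx\approx zqx$$
are nontrivial identities of $\mathcal V$ with all sides in $W_{m+2}$. Lemma 2 gives $pxz\approx zpz\approx zpx$ in $\mathcal V$. Substituting $x$ for $y$, we obtain
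$$x^{m+1}z\approx zx^mz\approx zx^{m+1}. \tag{2}$$

Substituting $x^2$ for $z$ in (2) gives $x^{m+3}\approx x^{m+4}$. In particular $E\neq\varnothing$. For $e\in E$ and $a\in S$, (2) gives $ea=aea=ae$. So $e$ is central, and $(ea)^2=e(aea)=e(ea)=ea$. ∎

Let
$$I=\{w\in F: w\mathrel\alpha w^2\}$$
be the preimage of $E$ in $F$. It is a union of $\alpha$-classes and is closed under substitutions. By Lemma 3, it is an ideal and contains $w^k$ for all $w\in F$ and $k\ge N$. Thus $\rho_I$ is the theory of a 0-reduced variety $\mathcal N$.

### The second test: a finite group

**Lemma 4.** $\alpha\subseteq\rho_I$.

*Proof.* Let $u\mathrel\alpha v$ with $u\ne v$. By symmetry, it suffices to show that $u\in I$.

We first recall why $u\approx v$ fails in some finite group. Let $P$ be the set of prefixes of $u$ and of $v$, including the empty word. For each letter $x$, the partial map $w\mapsto wx$ on $P$ is injective, so it extends to a permutation of $P$. Assign this permutation to $x$, with permutations acting on the right. The value of $u$ then sends the empty word to $u$, and the value of $v$ sends it to $v$. So $u\approx v$ fails in the symmetric group $G$ on $P$.

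Let $\gamma$ be the theory of the semigroup $G$, let $\beta=\alpha\cap\rho_I$, and let $k=N|G|+1$. Then
$$u\mathrel\gamma u^k\mathrel\beta v^k\mathrel\gamma v.$$
If $u\notin I$, then the whole $\alpha$-class of $u$ lies outside $I$ and so consists of $\beta$-isolated words. Lemma 1 then gives $u\mathrel\gamma v$, contrary to the choice of $G$. ∎

### End of the proof of necessity

By Lemma 3, $E$ is a semilattice, so the variety $\mathcal M$ that it generates is $\mathcal T$ or $\mathcal{SL}$. Let $\mu$ be the theory of $\mathcal M$. Since $E\in\mathcal V$, Lemma 4 gives $\alpha\subseteq\mu\cap\rho_I$.

Conversely, let $u,v\in I$ and $u\mathrel\mu v$. Write $\bar w$ for the image of a word $w$ in $S$. For each $e\in E$, Lemma 3 shows that $w\mapsto e\bar w$ is a homomorphism $F\to E$. Hence $e\bar u=e\bar v$. Taking $e=\bar u$ and then $e=\bar v$, we get
$$\bar u=\bar u\bar v=\bar v\bar u=\bar v.$$
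Thus $\alpha=\mu\cap\rho_I$, that is, $\mathcal V=\mathcal M\vee\mathcal N$. ∎

## 4. Sufficiency

The variety $\mathcal{SEM}$ is clearly lower-modular. If theories $\alpha_1$ and $\alpha_2$ satisfy (1), then so does their intersection: for $\beta\subseteq\alpha_1\cap\alpha_2$,
$$\alpha_1\cap\alpha_2\cap(\beta\vee\gamma)=\alpha_1\cap\bigl(\beta\vee(\alpha_2\cap\gamma)\bigr)=\beta\vee(\alpha_1\cap\alpha_2\cap\gamma).$$
It therefore remains to prove the inclusion $\subseteq$ in (1) for the theories $\rho_I$ and $\sigma$. The first case is due to Vernikov and Volkov [10]. The second goes back to Mel'nik (see [9, Section 1] and [12]).

**Lemma 5.** *Every theory $\rho_I$ satisfies* (1).

*Proof.* Let $\beta\subseteq\rho_I$, and let $u,v\in I$ with $(u,v)\in\beta\vee\gamma$. Take a shortest chain of $\beta$-steps and $\gamma$-steps from $u$ to $v$. It has no trivial step and no two consecutive $\gamma$-steps. So each interior word is an end of a nontrivial $\beta$-step and hence lies in $I$. All the $\gamma$-steps therefore belong to $\rho_I\cap\gamma$. ∎

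**Lemma 6.** *The theory $\sigma$ satisfies* (1).

*Proof.* Let $\beta\subseteq\sigma$, and put $\delta=\beta\vee(\sigma\cap\gamma)$. Suppose that $c(u)=c(v)=C$ and that a chain of $\beta$-steps and $\gamma$-steps joins $u$ to $v$. We must show that $u\mathrel\delta v$.

Substituting a letter of $C$ for every letter outside $C$, we may assume that the chain uses only letters of $C$. Every step that preserves content lies in $\delta$. So we may also assume that some step changes content.

Let $w\to w'$ be the first such step. Then $u\mathrel\delta w\mathrel\gamma w'$, the content of $w$ is $C$, and $w'$ omits some letter $z\in C$. Let $\varphi$ send $z$ to $u^3$ and fix all other letters. Then $w\mathrel\gamma w'=\varphi(w')\mathrel\gamma\varphi(w)$, and $c(\varphi(w))=C$. Hence
$$u\mathrel\delta w\mathrel\delta\varphi(w)\mathrel\delta\varphi(u).$$
Since $u^3$ is a factor of $\varphi(u)$, this says that $u\mathrel\delta aub$ for some words $a,b$ of content $C$.

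Identifying all letters in this relation gives $x^i\mathrel\delta x^{i+j}$ with $i,j\ge1$. So $x^k\mathrel\delta x^{2k}$ for $k=ij$. Put $l=a^k$. Iterating $u\mathrel\delta aub$ gives $u\mathrel\delta a^kub^k$, whence $u\mathrel\delta lu$. The left–right dual argument, applied at the other end of the chain, gives a word $r$ of content $C$ with $v\mathrel\delta vr$.

Multiplying the whole chain by $l$ on the left, or by $r$ on the right, makes every content equal to $C$. Hence $lu\mathrel\delta lv$ and $ur\mathrel\delta vr$. Therefore
$$u\mathrel\delta lu\mathrel\delta lv\mathrel\delta lvr\mathrel\delta lur\mathrel\delta ur\mathrel\delta vr\mathrel\delta v.\qquad∎$$

This completes the proof of the theorem.
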